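# Sharp memory capacity of Hopfield-like networks with connections of one sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue and Chakrabarti modelled a plant as a network of threshold units whose connections all have the same sign, and asked how much it can remember. We treat this question rigorously, optimizing over all symmetric connections and all thresholds. Suppose that $N$ units must correct any $\delta N$ errors in each stored random pattern. For small $\delta$, down to almost $N^{-1/2}$, an excitatory network has capacity asymptotic to $\ln(\delta^2N)/(2\delta^2)$. Inhibitory networks obey the same law under parallel updating. Under sequential updating, they store $\alpha N$ patterns for every $\alpha<1/2$ while correcting a fixed fraction of errors. We also show that a capacity beyond order $\ln N$ at fixed $\delta$ requires almost maximal frustration, and that the reported loss of capacity under a uniform antiferromagnetic term does not occur.

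## 1. Introduction

Electrical signalling between plant cells has been studied since the experiments of Bose [1]. Starting from measured membrane characteristics [2], Chakrabarti and Dutta [3] described the cells as two-state neurons joined by connections of a single sign. Inoue and Chakrabarti [4] asked whether such a network can serve as an associative memory. They added a uniform antiferromagnetic term of strength $\lambda$ to the Hopfield model [5], and their replica calculation gave a capacity that vanishes like $(1-\lambda)^2$.

Sign constraints have also been studied for optimal connections. Amit, Campbell and Wong [6] found that, without a symmetry requirement, about $N$ patterns can be made fixed points whatever the prescribed signs. Wong and Campbell [7] observed that uniform states can dominate the dynamics when one sign prevails. Rubin, Abbott and Sompolinsky [8] found by the replica method that, at extensive load, a purely excitatory neuron has robustness to output noise only of order $N^{-1/2}$.

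More recently, Mongillo, Rumpel and Loewenstein [9] argued that inhibitory synapses offer more storage than excitatory ones in balanced cortical networks. Podlaski and Machens [10] reported linear capacity in all-inhibitory spiking networks, using the pseudo-inverse rule among others. The classical rigorous results on energy barriers [11] and worst-case error correction [12] use Hebbian connections of both signs. To our knowledge, the capacity of a one-signed network at a prescribed error-correction radius has not been determined.

Here we find it, including the leading constant, for excitatory networks and for inhibitory networks with parallel updating. For inhibitory networks with sequential updating we find it within a factor of two. In contrast with the fixed-point capacity of [6], it depends drastically on the sign.

Section 2 describes the units. Section 3 defines the model and states the results. Section 4 analyses energies and stability margins, and Section 5 deduces the capacities. Section 6 is a summary.

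## 2. Threshold units with connections of one sign

A membrane with a diode-like response is idealized as a unit $\sigma_i=\pm1$, where $i\in V=\{1,\dots,N\}$. When it is updated,
$$\sigma_i\leftarrow\operatorname{sgn}h_i(\sigma),\qquad h_i(\sigma)=\sum_jJ_{ij}\sigma_j+\theta_i ,$$
and it keeps its value if $h_i=0$. The matrix $J$ is symmetric with zero diagonal, and the thresholds $\theta_i$ are arbitrary constants. The network is *excitatory* if all $J_{ij}\ge0$ and *inhibitory* if all $J_{ij}\le0$. We write $s=+1$ and $s=-1$ for these two cases.

*Parallel* updating, denoted by $F$, treats all units at once. *Sequential* updating treats one unit at a time, in an order that visits every unit infinitely often.

## 3. The one-signed memory model

The Hamiltonian is
$$H(\sigma)=-\tfrac12\sigma^TJ\sigma-\theta\cdot\sigma .$$
A pattern $\xi$ can be *stored with radius* $k=\delta N\ge1$ in three senses. Each is a condition on every $\sigma$ within Hamming distance $k$ of $\xi$.

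- **(Par)** Parallel updating from $\sigma$ converges to $\xi$.
- **(Seq)** Sequential updating from $\sigma$ converges to $\xi$, in every order.
- **(En)** $H(\sigma)>H(\xi)$ unless $\sigma=\xi$.

No limit is placed on the number of steps. Each condition makes $\xi$ a fixed point. Every sequential flip lowers $H$, so (Seq) implies (En).

Let $\xi^1,\xi^2,\dots$ be independent and uniform in $\{\pm1\}^N$. The *capacity* $p_c$ is the largest $p$ for which some network of the given sign stores all of $\xi^1,\dots,\xi^p$. The network may depend on the patterns in any way. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$. Put
$$p_*=\frac{\ln(\delta^2N)}{2\delta^2}.$$

**Theorem 1.** For all $\gamma,\varepsilon\in(0,1)$ there is $\delta_0>0$ such that the following hold w.h.p. whenever $\delta=\delta_N$ satisfies $\delta\le\delta_0$ and $\delta^2N\ge N^\gamma$.

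(a) $|p_c/p_*-1|\le\varepsilon$ for excitatory networks under (Par) or (Seq), and for inhibitory networks under (Par).

(b) $|p_c/(4p_*)-1|\le\varepsilon$ for excitatory networks under (En).

The lower bounds are attained with $\theta=0$ and $J_{ij}\in\{0,s\}$.

**Theorem 2.** For every $\alpha\in(0,1/2)$ there is $\delta(\alpha)>0$ with the following property. W.h.p., some network with $\theta=0$ and $J_{ij}<0$ for all $i\ne j$ stores $\lfloor\alpha N\rfloor$ patterns with radius $\lfloor\delta(\alpha)N\rfloor$ under (Seq) and (En). For $\alpha>1$, w.h.p. no inhibitory network satisfies either condition, even with radius one.

For $J\ne0$ with arbitrary signs, let $W=\sum_{i,j}|J_{ij}|$. The *frustration* $f$ is the least fraction of $W$ that a spin configuration can leave unsatisfied. Thus $1-2f=\max_\tau\tau^TJ\tau/W$ and $0\le f\le1/2$.

**Theorem 3.** Let $p\ge1$ and $2\le k\le N$. With probability at least $1-2N^{-2}$, every network with $J\neq0$ that stores $p$ patterns with radius $k$ under (En) satisfies
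$$1-2f\le\frac{20N}{k-1}\sqrt{\frac{\ln N}{p}} .$$
In particular, an unfrustrated network has $p\le400\,(N/(k-1))^2\ln N$.

## 4. Energy and margin analysis

Let $X$ be the $N\times p$ matrix with rows $x_i=(\xi_i^1,\dots,\xi_i^p)$, and put $x_0=\mathbf 1$. For $x,y\in\mathbb R^p$, write $xy$ for the coordinatewise product and $\langle x,y\rangle=p^{-1}\sum_\mu x^\mu y^\mu$. By Hoeffding's inequality, with probability at least $1-2N^{-2}$,
$$|\langle x_i,x_j\rangle|\le\rho_*:=\sqrt{8\ln N/p}\qquad(0\le i<j\le N).\tag{1}$$
On this event, for every $J$,
$$\Big|\frac1p\sum_\mu(\xi^\mu)^TJ\xi^\mu\Big|\le\rho_*W.\tag{2}$$

We use the Bernstein and Hanson–Wright inequalities as given in [13]. We also use the fact that an $n\times p$ matrix of independent signs has norm at most $C(\sqrt n+\sqrt p+t)$ with probability at least $1-2e^{-t^2}$ [13, Theorem 4.4.5].

For Theorem 1, fix a small $\eta\in(0,1/2)$ and set $\ell=\ln(\delta^2N)\ge\gamma\ln N$. Put $r=2\delta$ in case (a) and $r=\delta$ in case (b), so that the claimed capacity is $2\ell/r^2$. This is $o(N)$. Here and below, $o(1)$ denotes a quantity that is as small as we wish once $\delta_0$ is small and $N$ is large, with $\gamma$ and $\eta$ fixed.

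*The uniform antiferromagnetic term:* We begin with the Hamiltonian of [4],
$$\mathcal H_\lambda(\sigma)=-\frac1N\sum_\mu(\xi^\mu\cdot\sigma)^2+\frac\lambda N\Big(\sum_i\sigma_i\Big)^2 .$$
A quadratic constraint of this kind had been treated by replicas in [14]. For a nonempty set $I$ of attainable overlaps, define
$$\mathcal F_\lambda(I)=-\beta^{-1}\ln\sum_{\sigma:\ \xi^1\cdot\sigma/N\in I}e^{-\beta\mathcal H_\lambda(\sigma)} .$$

**Proposition 4.** For all $N,p,I$, all $\beta\in(0,\infty]$ and all $\lambda\ge0$,
$$\mathcal F_\lambda(I)\ge\mathcal F_0(I),\qquad \mathbb E[\mathcal F_\lambda(I)-\mathcal F_0(I)]\le\lambda .$$

*Proof.* The added term is nonnegative, which gives the first claim. Put $\tau_i=\xi_i^1\sigma_i$. At $\lambda=0$ the constrained Gibbs law of $\tau$ depends only on the products $\xi_i^1\xi_i^\mu$, so it is independent of $\xi^1$. By Jensen's inequality, $\mathcal F_\lambda-\mathcal F_0$ is at most the average of $\lambda(\xi^1\cdot\tau)^2/N$ under this law. Its expectation over $\xi^1$ is $\lambda$. The case $\beta=\infty$ follows by taking a limit. ∎

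So the free energy per unit is unchanged at every overlap when $\lambda=o(N)$. For $p=O(N)$, this range includes values $\lambda>\sqrt{8p\ln N}$ that make every connection inhibitory. The factor $1-\lambda$ in [4] arises because the average over $\xi_i^1=\pm1$ is omitted from the single-site term, which ties the magnetization to the overlap. The actual cost of a sign constraint appears in the basins of attraction.

*The margin needed for retrieval:* For a pattern $\xi$, define
$$m_i=\xi_ih_i(\xi),\qquad m(S)=\sum_{i\in S}m_i,\qquad B(S,T)=\sum_{i\in S,\,j\in T}J_{ij}\xi_i\xi_j .$$
Let $\xi^S$ be $\xi$ with the units of $S$ reversed. Expanding $H$ gives
$$H(\xi^S)-H(\xi)=2m(S)-2B(S,S).\tag{3}$$

**Lemma 5.** Let $V_\pm=\{i:\xi_i=\pm1\}$, let $2\le k\le\min|V_\pm|$, and put $q=(k-1)/\max|V_\pm|$. If $\xi$ is stored with radius $k$, then
$$m(V)\ge\frac q{1+q}\,(W+\xi^TJ\xi)\quad\text{in the cases of Theorem 1(a)},$$
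$$m(V)\ge\frac q2\,(W+\xi^TJ\xi)\quad\text{in the case of Theorem 1(b)}.$$

*Proof.* The bonds satisfied by $\xi$ have total weight
$$B(V_+,V_s)+B(V_-,V_{-s})=\tfrac12(W+\xi^TJ\xi).\tag{4}$$

Under (En) with $s=1$, average (3) over the $k$-subsets of $V_\pm$. This gives
$$m(V_\pm)\ge\frac{k-1}{|V_\pm|-1}B(V_\pm,V_\pm)\ge qB(V_\pm,V_\pm).$$
Adding the two inequalities and using (4) proves the second claim.

Under (Par) we use the Lyapunov function of [15],
$$L(\sigma,\tau)=-\sigma^TJ\tau-\theta\cdot(\sigma+\tau).$$
It is symmetric, and $F\sigma$ minimizes $L(\sigma,\cdot)$. Hence $L(F^t\sigma,F^{t+1}\sigma)$ is nonincreasing in $t$. If $F^t\xi^S\to\xi$, it follows that $L(\xi^S,\xi^T)\ge L(\xi,\xi)$ for every $T\subset V$. This reads
$$m(S)+m(T)\ge2B(S,T).$$
For $a=\pm$, take $T=V_{sa}$. Take a random $S\subset V_a$ of size at most $k$ that contains each element with probability $q$; a mixture of the empty set and a uniform $k$-subset will do. Then
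$$q\,m(V_a)+m(V_{sa})\ge2qB(V_a,V_{sa}).$$
Summing over $a$ and using (4) proves the first claim.

This argument used only sets $S$ contained in $V_-$ or in $V_+$. For excitatory networks under (Seq), it therefore suffices to show that $F^t\xi^S\to\xi$ for such sets. Take $S\subset V_-$; the other case is symmetric. All updates preserve the coordinatewise order.

Starting from $\xi^S$, update negative units with positive field, one at a time, until none is left. The resulting state $\sigma^*\ge\xi^S$ has $F\sigma^*\le\sigma^*$, so $F^t\sigma^*$ decreases to a fixed point $\zeta$. Any sequential continuation from $\sigma^*$ stays above $\zeta$ and converges to $\xi$, so $\zeta\le\xi$. The inequalities $\xi\le F^t\xi^S\le F^t\sigma^*$ now give the required convergence. ∎

*The margin available:* Put $d_i=\sum_j|J_{ij}|$, and let $\bar m_i$ be the average of $m_i$ over the $p$ patterns.

**Lemma 6.**

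(a) Suppose (1) holds with $\rho_*\le1/2$. Every network that stores the patterns, whatever its signs, has $d_i>0$ and $\bar m_i\le3\rho_*d_i$ for all $i$.

(b) Let $\rho=(1-\eta)r$ and $p=\lceil2(1+\eta)\ell/\rho^2\rceil$. W.h.p., every one-signed network that stores the patterns has $\bar m_i\le(\rho+o(\delta))d_i$ for all $i$.

*Proof.* (a) By (1), $x_i$ has entries of both signs. If $d_i=0$, stability forces $\theta_i=0$. An error at $i$ then costs no energy and is never corrected. Hence $d_i>0$.

Fix $i$. For $j\in V\setminus\{i\}$, put $w_j=|J_{ij}|/d_i$ and $y_j=\pm x_ix_j$, with the sign of $J_{ij}$. In a one-signed network we always take the sign $s$. Put also $y_0=x_i$ and $\vartheta=\theta_i/d_i$. The margins of unit $i$, divided by $d_i$, form the vector
$$z=\sum_jw_jy_j+\vartheta y_0\ge0 .$$
Let $\bar z=\langle z,\mathbf 1\rangle=\bar m_i/d_i$. By (1) and $z\ge0$,
$$|\vartheta|-\rho_*\le|\langle z,y_0\rangle|\le\bar z\le\rho_*(1+|\vartheta|).$$
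It follows that
$$|\vartheta|\le4\rho_*,\qquad\bar z\le3\rho_*.\tag{5}$$

(b) Now $\rho_*=O(\delta)$, and the $y_j$, including $y_0$, are independent uniform sign vectors. Put $\rho_j=\langle y_j,\mathbf 1\rangle$ and
$$D=\{j\in V\setminus\{i\}:\rho_j>\rho\}.$$
We show that a stable unit can place only a small part of its weight on $D$.

Let $\nu=\gamma\eta/2$ and $n_0=\lceil\delta^{-2}N^{-\nu}+3/\nu\rceil$. Since $\mathbb E|D|\le Ne^{-\rho^2p/2}\le\delta^{-2}N^{-2\nu}$,
$$\mathbb P(|D|\ge n_0)\le(e\,\mathbb E|D|/n_0)^{n_0}=O(N^{-3}).$$
Note that $n_0\rho_*^2=o(1)$.

Condition on all the $\rho_j$, with $|D|\le n_0$ and $\max_j|\rho_j|\le\rho_*$. The $y_j$ remain independent, each uniform among the vectors with its sum. Given also $y_j$, the variables $\langle y_l,y_j\rangle$, $l\ne j$, are independent with means $\rho_l\rho_j$. By Hoeffding's bound for sampling without replacement [16], each is sub-Gaussian with variance parameter at most $4/p$.

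Set $v=\sum_{l\in D}y_l$. For each $j$ and each $\mu$, the following bounds therefore fail with probability at most $2N^{-4}$ each:
$$|\langle v,y_j\rangle-1_{j\in D}|\le n_0\rho_*^2+2\sqrt{n_0}\,\rho_*=o(1),$$
$$|v^\mu|\le n_0\rho_*+\sqrt{8n_0\ln N}.$$
These events do not involve the weights, and w.h.p. they hold for all $i,j,\mu$.

We claim that $\rho_*\|v\|_\infty=o(1)$. If $\delta^{-2}N^{-\nu}\le1$, then $\|v\|_\infty\le n_0=O(1)$. Otherwise $n_0\rho_*^2=O(N^{-\nu})$, and the second bound gives the claim.

Using $z\ge0$ and (5), we obtain
$$\sum_{j\in D}w_j-o(1)\le\langle v,z\rangle\le\|v\|_\infty\,\bar z=o(1).$$
Consequently $\bar z\le\rho+\rho_*\sum_{j\in D}w_j+4\rho_*^2=\rho+o(\delta)$. ∎

*The clipped Hebb rule:* For the lower bound we use a clipped rule of the type studied in [17], with the clipping level far in the tail. Set
$$\rho=(1+\eta)r,\qquad p=\lfloor2(1-\eta)\ell/\rho^2\rfloor .$$
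Let $t$ be the least integer $\ge\rho p$ with the parity of $p$, and let $a(y)$ be the indicator of $\sum_\mu y^\mu\ge t$. Define
$$A_{ij}=a(s\,x_ix_j)\quad(i\ne j),\qquad A_{ii}=0,\qquad J=sA,\qquad\theta=0.\tag{6}$$
For uniform $y$, put $\pi=\mathbb E\,a(y)$ and $b=\mathbb E[a(y)y^1]$. Symmetry among the coordinates gives $b\ge\rho\pi$.

**Lemma 7.** W.h.p., all margins of all patterns equal $(1+o(1))bN$. Moreover, simultaneously for all $S$ with $|S|\le2\delta N$,
$$\big\|(A-\pi\mathbf 1\mathbf 1^T)1_S\big\|\le o(bN)\sqrt{|S|}.\tag{7}$$

The matrix $A$ describes a random geometric graph; the spectrum of its analogue on the sphere is studied in [18]. A bound on the second eigenvalue would not give (7), because the patterns themselves are amplified by a factor of about $bN$. We separate their contribution first.

*Proof. Step 1: degrees and margins.* Let
$$\mathcal I(x)=\tfrac{1+x}2\ln(1+x)+\tfrac{1-x}2\ln(1-x)=\tfrac12x^2+O(x^4).$$
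An attainable value $t'$ of $\sum_\mu y^\mu$ has probability at least $(2p)^{-1/2}e^{-p\mathcal I(t'/p)}$. Sum this over $t\le t'\le t+2\sqrt p$. Since $\rho\sqrt p\to\infty$, we get $\pi\ge e^{-(1-\eta+o(1))\ell}$. Hence $K=N\pi$ satisfies
$$\delta^2K\ge N^{\gamma\eta/2},\qquad\sqrt{K\ln N}=o(\rho K)=o(bN).\tag{8}$$
Given $x_i$, a margin of unit $i$ is a sum of $N-1$ independent copies of $a(y)y^1$. These have mean $b$ and variance at most $\pi$. Bernstein's inequality, (8) and a union bound prove the first assertion.

*Step 2: Fourier coefficients.* Write $\hat a(T)=\mathbb E[a(y)\prod_{\mu\in T}y^\mu]$. Put $n=p-1$ and
$$\kappa_j=\mathbb E[\,y^1\cdots y^j\mid y^1+\dots+y^n=t-1\,].$$
A coordinate affects $a$ exactly when the others sum to $t-1$. Therefore $\hat a(T)=b\,\kappa_{|T|-1}$ for $T\ne\emptyset$.

We claim that $\kappa_j=o(1)$ uniformly for $1\le j\le n-1$. The conditioning fixes $y^1\cdots y^n$, so $|\kappa_j|=|\kappa_{n-j}|$, and we may assume $j\le n/2$. Multiplying $y^1\cdots y^j$ by the fixed sum gives
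$$(n-j)\kappa_{j+1}=(t-1)\kappa_j-j\kappa_{j-1}.$$
Thus $\kappa_1=(t-1)/n$ and $\kappa_2$ are $o(1)$. For $j\le n/3$ the recurrence gives $|\kappa_{j+1}|\le\max(|\kappa_j|,|\kappa_{j-1}|)$, which settles that range.

The conditioning event has probability $e^{-o(n)}$, so Parseval's identity gives $\binom nj\kappa_j^2\le e^{o(n)}$. For $n/3\le j\le n/2$ we have $\binom nj\ge2^{n/3}$, and the claim follows.

We conclude that
$$a(y)=\pi+b\sum_\mu y^\mu\pm b\prod_\mu y^\mu+g(y),\qquad g_*:=\max_T|\hat g(T)|=o(b).$$
Parseval's identity also gives $\mathbb Eg^2\le\pi$ and $pb^2\le\pi$. Let $\chi_i=\prod_\mu\xi_i^\mu$, and let $G_{ij}=g(s\,x_ix_j)$ for $i\ne j$, with $G_{ii}=0$. Then
$$A-\pi\mathbf 1\mathbf 1^T=sbXX^T\pm b\chi\chi^T+G+c\,\mathrm{Id},\tag{9}$$
where $|c|\le\pi+b(p+1)=o(bN)$.

*Step 3: the remainder $G$.* We combine decoupling with Rudelson's argument [19]; see [20] for this approach to kernel matrices. Put $\omega=\lceil\ln N\rceil$, and write $[Y]=(\mathbb EY^\omega)^{1/\omega}$ for $Y\ge0$.

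Consider at most $N$ independent bounded random vectors $v_j$, and let $Z=\|\sum_jv_jv_j^T\|$. Symmetrize, apply the noncommutative Khintchine inequality in the span of the $v_j$ (of dimension at most $N$), and use Cauchy–Schwarz. This gives
$$[Z]\le\Big\|\sum_j\mathbb Ev_jv_j^T\Big\|+C\sqrt\omega\,\big[\max_j\|v_j\|^2\big]^{1/2}[Z]^{1/2},$$
and hence
$$[Z]\le2\Big\|\sum_j\mathbb Ev_jv_j^T\Big\|+C\omega\big[\max_j\|v_j\|^2\big].\tag{10}$$

The expansion of $a$ shows that
$$\sum_jG_{ij}^2\le4\Big(\sum_jA_{ij}+2K+\pi\|X\|^2\Big).$$
The degrees are binomial with mean at most $K$, and $K\ge\omega$. So $R=\max_i\sum_jG_{ij}^2$ satisfies $[R]\le CK$.

Fix $I\subset V$ and condition on $(x_j)_{j\notin I}$. The rows of the block $G_{I,I^c}$ are then independent. Their common second-moment matrix is the Gram matrix of the functions $g_j(x)=g(s\,xx_j)$, $j\notin I$, in $L^2(\{\pm1\}^p)$. Its norm is $Z'=\|\sum_{j\notin I}g_j\otimes g_j\|$.

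The operator $\mathbb E\,g_j\otimes g_j$ has eigenvalues $\hat g(T)^2$, and $\|g_j\|^2\le\pi$. So (10) gives $[Z']\le2Ng_*^2+C\omega\pi$. Applying (10) conditionally to the rows, followed by Minkowski's inequality, gives
$$\big[\|G_{I,I^c}\|^2\big]\le2N[Z']+C\omega[R]\le4N^2g_*^2+C\omega K=o(b^2N^2).$$
Since $G$ has zero diagonal, it is four times the average of these blocks over all $I$, padded with zeros. Markov's inequality now gives $\|G\|=o(bN)$ with probability at least $1-1/N$.

*Step 4: small sets.* Let $X_S$ consist of the rows of $X$ indexed by $S$. W.h.p. $\|X\|\le C\sqrt N$. By a union bound, w.h.p. also
$$\|X_S\|\le C\big(\sqrt p+\sqrt{\delta N\ln(1/\delta)}\big)=o(\sqrt N)\qquad\text{for all }|S|\le2\delta N .$$
Thus $\|XX^T1_S\|\le o(N)\sqrt{|S|}$. Also $\|\chi\chi^T1_S\|\le\sqrt N\,|S|\le o(N)\sqrt{|S|}$. Substituting in (9) proves (7). ∎

## 5. Storage capacities

*Upper bound in Theorem 1:* Take $p$ as in Lemma 6(b), and suppose that a network stores these patterns. W.h.p. every pattern has $|V_\pm|=(1/2+o(1))N$, so $q=(2+o(1))\delta$. Average Lemma 5 over the patterns, use (2), and compare with Lemma 6(b):
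$$(1-o(1))\,rW\le\sum_i\bar m_i\le(1-\eta+o(1))\,rW .$$
This is impossible, since $W>0$ by Lemma 6(a). Hence
$$p_c\le\frac{1+\eta}{(1-\eta)^2}\,\frac{2\ell}{r^2}.$$

*Lower bound in Theorem 1:* Use the network (6) on the event of Lemma 7. In case (b), $\rho=(1+\eta)\delta$. For $0<|S|\le\delta N$, (7) gives
$$B(S,S)\le1_S^TA1_S\le|S|\big(\pi\delta N+o(bN)\big)\le|S|\,bN\Big(\frac1{1+\eta}+o(1)\Big)<m(S).$$
By (3), (En) holds.

In case (a), $\rho=2(1+\eta)\delta$, and we argue as in the decoding of expander codes [21]. Let $m_{\min}$ be the least margin, and put
$$\Gamma(S)=\{i:2(A1_S)_i\ge m_{\min}\}.$$
This set increases with $S$. If all current errors lie in $S$, any unit outside $\Gamma(S)$ takes its correct value when updated.

Suppose $|S|\le(1+\eta/2)k$. Then $2\pi|S|\le\frac{1+\eta/2}{1+\eta}bN$, so the vector in (7) is at least $\eta bN/10$ at every point of $\Gamma(S)$. It follows that
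$$|\Gamma(S)|\le o(1)|S|\le\eta|S|/8.\tag{11}$$

Start with the initial error set $S$, and repeatedly add one element of $\Gamma(S)\setminus S$. All added elements remain in $\Gamma(S)$. By (11), the process stops before $\lfloor\eta k/2\rfloor$ additions, at a set $\bar S$ with $\Gamma(\bar S)\subset\bar S$.

Under either kind of updating, errors never leave $\bar S$. Once every unit has been updated, they lie in $\Gamma(\bar S)$, which again contains its own image under $\Gamma$. By (11), no error remains after $O(\ln N)$ such rounds.

In both cases, therefore,
$$p_c\ge\Big\lfloor\frac{1-\eta}{(1+\eta)^2}\,\frac{2\ell}{r^2}\Big\rfloor .$$
Choosing $\eta$ small in terms of $\varepsilon$ proves Theorem 1. ∎

*Frustration:* To prove Theorem 3, assume (1). We may also assume $\rho_*\le1/2$, since the claim is trivial otherwise. Fix $\tau\in\{\pm1\}^N$ and a stored pattern $\xi$. Choose a uniform $k$-subset of $V$ and split it in two according to the sign of $\xi_i\tau_i$. Apply (3) to both parts, add, and take expectations:
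$$m(V)\ge\frac{k-1}{2(N-1)}\big(\xi^TJ\xi+\tau^TJ\tau\big).$$
Now average over the patterns. Lemma 6(a) and (2) give
$$\tau^TJ\tau\le\Big(\frac{6(N-1)}{k-1}+1\Big)\rho_*W\le\frac{7N}{k-1}\,\rho_*W .$$
Since $7\sqrt8<20$, Theorem 3 follows. ∎

*Approximate retrieval:* Newman's criterion [11] asks for $H(\sigma)>H(\xi)$ only at distance exactly $k$, so it tolerates small retrieval errors. The proof of the second part of Lemma 5 uses only this. If $J\ge0$ and $\theta=0$, then $m(V)=\xi^TJ\xi$, and that part yields $\xi^TJ\xi\ge qW/2$. By (2),
$$p\le32\,\big(N/(k-1)\big)^2\ln N ,$$
provided $2\le k\le\min|V_\pm|$ for each pattern. This applies to $\mathcal H_\lambda$ when $\lambda$ is negative enough to make every connection excitatory. Its capacity at fixed $\delta$ is then $O(\ln N)$, whereas [4] predicts an increase as $\lambda\to-\infty$.

*Inhibitory case:* We turn to Theorem 2. Let $p=\lfloor\alpha N\rfloor$ with $\alpha<1/2$, and let $P$ be the orthogonal projection onto the span of the patterns. We start from the projection rule without self-connections [22, 23] and add an inhibition that vanishes on every pattern.

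**Lemma 8.**

(a) There is $U=U(\alpha)$ such that w.h.p. some $u\in[1,U]^N$ is orthogonal to all the patterns.

(b) For every $\epsilon>0$ there is $\delta_1>0$ such that w.h.p. $\|P_{SS}-\alpha\,\mathrm{Id}\|\le\epsilon$ for all $|S|\le\delta_1N$.

*Proof.* (a) We use the following case of a theorem of Oymak and Tropp [24, Theorem I]. Let $\Omega$ be the set of unit vectors in a closed convex cone of $\mathbb R^N$. Let $\Delta=\mathbb E(\max_{v\in\Omega}\mathbf g\cdot v)_+^2$, where $\mathbf g$ is standard Gaussian. If $\Delta\ge cN$ and $p\le(1-c)\Delta$ for a fixed $c>0$, then w.h.p. the kernel of a $p\times N$ matrix of independent fair signs meets $\Omega$.

Take the cone generated by $[1,U]^N$. Let $\phi$ clip a real number to $[U^{-1/2},U^{1/2}]$, and test with $v$ proportional to $(\phi(\mathbf g_i))_i$. The law of large numbers and Fatou's lemma give
$$\liminf_{N}\frac\Delta N\ge\frac{(\mathbb E\,\mathbf g_1\phi(\mathbf g_1))^2}{\mathbb E\,\phi(\mathbf g_1)^2}.$$
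The right side tends to $1/2$ as $U\to\infty$. Choose $U$ so that it exceeds $\alpha$.

(b) It suffices to treat $|S|=\lfloor\delta_1N\rfloor\le N/4$. Put $M_S=X_{S^c}^TX_{S^c}$. By [25], the least singular value of an $n\times p$ sign matrix is at most $t(\sqrt n-\sqrt{p-1})$ with probability at most $(Ct)^{n-p+1}+e^{-cn}$. Hence $\|M_S^{-1}\|\le C/N$ except with probability $e^{-cN}$.

Condition on such an $M_S$, and put $Y_S=X_SM_S^{-1}X_S^T$. For a unit vector $v$, the coordinates of $X_S^Tv$ are independent, centred and uniformly sub-Gaussian, with variance one. The Hanson–Wright inequality gives
$$\mathbb P\big(|v^TY_Sv-\operatorname{tr}M_S^{-1}|>\epsilon'\big)\le2e^{-c\epsilon'^2N}\qquad(0<\epsilon'<1).$$
Take a union bound over $S$ and over a $1/4$-net of size $9^{|S|}$. For small $\delta_1$, w.h.p. every $Y_S$ is within $2\epsilon'$ of $(\operatorname{tr}M_S^{-1})\,\mathrm{Id}$.

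Let $z=\operatorname{tr}(X^TX)^{-1}$. The matrix $M_S^{-1}-(X^TX)^{-1}$ has rank at most $|S|$ and norm at most $C/N$. So $|\operatorname{tr}M_S^{-1}-z|\le C\delta_1\le\epsilon'$.

By the Woodbury identity, $P_{SS}=Y_S(\mathrm{Id}+Y_S)^{-1}$. Thus every $P_{SS}$ is within $3\epsilon'$ of $\frac z{1+z}\mathrm{Id}$. Since $\operatorname{tr}P=p$, the number $\frac z{1+z}$ is within $3\epsilon'$ of $p/N$. Take $\epsilon'=\epsilon/7$. ∎

Set $\Lambda=1/(8U^2)$, and apply Lemma 8(b) with $\epsilon=\Lambda/2\le1/16$. Define
$$Q=\mathrm{Id}-P+\Lambda uu^T,\qquad J_{ij}=-Q_{ij}\quad(i\ne j),\qquad\theta=0 .$$
Then $J_{ij}\le\epsilon-\Lambda<0$ for $i\ne j$, and $Q\xi=0$ for every pattern $\xi$.

Write $e=\sigma-\xi$, and let $S$ be the error set. We have $H(\sigma)-H(\xi)=\frac12e^TQe$. Unit $i$ flips on being updated exactly when
$$\sigma_i(Qe)_i>Q_{ii},\qquad\text{where }0\le Q_{ii}\le1-\alpha+\epsilon+\tfrac18 .\tag{12}$$
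In particular $\xi$ is a fixed point. For $0<|S|\le\delta_1N$,
$$\sum_{i\in S}\sigma_i(Qe)_i=\tfrac12e^TQe\ge2(1-\alpha-\epsilon)|S|\ge\tfrac78|S| .\tag{13}$$
Since $2(1-\alpha-\epsilon)>1-\alpha+\epsilon+\frac18$, some $i\in S$ satisfies (12). So $\xi$ is the only fixed point within distance $\delta_1N$.

It remains to confine the trajectory to this ball. An energy barrier alone does not suffice, because an unbalanced initial state can have excess energy of order $N^2$. We first follow the imbalance $M=u\cdot e$. Start with at most $k$ errors, so that $|M|\le2Uk$, and put
$$k_1=(1+U)k,\qquad M_0=2\sqrt{k_1}/\Lambda\ge2U .$$

Suppose that $|S|\le k_1$ and $|M|>M_0$. Then
$$|((\mathrm{Id}-P)e)_i|\le\|e\|\le2\sqrt{k_1}<\Lambda u_i|M| ,$$
so every $(Qe)_i$ has the sign of $M$. By (12), only units of that sign can flip, and each flip lowers $|M|$ by at least two. By induction, at most $Uk$ flips occur until the first time that $|M|\le M_0$, and $|S|\le k_1$ throughout. At that time
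$$H(\sigma)-H(\xi)\le\tfrac12(4k_1+\Lambda M_0^2)=2(1+U)(1+\Lambda^{-1})\,k .$$

Choose $\delta(\alpha)$ so that the right side is less than $\delta_1N/2$. The energy never increases, and the distance from $\xi$ changes by one at each flip. By (13), the distance never reaches $\lfloor\delta_1N\rfloor$. Every sequential trajectory ends at a fixed point, which must therefore be $\xi$.

The converse is Cover's counting argument [26], and it agrees with the value in [6]. Under (En), the weights and threshold of unit 1 form a vector in $\mathbb R^N$ that satisfies $p$ strict homogeneous inequalities. After a small perturbation it also satisfies $N-1$ strict sign constraints.

Multiply each row $x_j$, $j\ge2$, by an independent fair sign, which preserves its law, and absorb this sign into the corresponding weight. Given the original rows $x_j$, $j\ge2$, we now have $n=p+N-1$ fixed hyperplanes with independent fair orientations. They cut $\mathbb R^N$ into at most $2\sum_{j<N}\binom{n-1}j$ regions. A solution therefore exists with probability at most
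$$\mathbb P\big(\mathrm{Bin}(n-1,\tfrac12)<N\big),$$
which tends to zero for $\alpha>1$. This proves Theorem 2. ∎

## 6. Summary

For small $\delta$ with $\delta^2N\ge N^\gamma$, the optimal capacities are as follows, to leading order.

| | Parallel updating | Sequential updating | Energy criterion |
|---|---|---|---|
| Excitatory | $\dfrac{\ln(\delta^2N)}{2\delta^2}$ | $\dfrac{\ln(\delta^2N)}{2\delta^2}$ | $\dfrac{2\ln(\delta^2N)}{\delta^2}$ |
| Inhibitory | $\dfrac{\ln(\delta^2N)}{2\delta^2}$ | between $N/2$ and $N$ | between $N/2$ and $N$ |

The weak memory anticipated in [4] is thus real for excitatory networks. No learning rule or choice of fixed thresholds takes them beyond order $\ln N$ when a fixed fraction of errors must be corrected. Inhibitory networks can be highly frustrated, and with sequential updating they have extensive capacity.

The constant in Theorem 1 is sharp as $\delta\to0$; we have not found its exact value at fixed $\delta$. The inhibitory constant between $1/2$ and $1$ also remains open. Our upper bounds concern symmetric connections and worst-case errors, and do not cover asymmetric networks or unbiased random noise.

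## References

[1] J. C. Bose, *The Nervous Mechanism of Plants*, Longmans, London (1926).

[2] L. I. Brüggemann, I. I. Pottosin and G. Schönknecht, Plant J. **16** (1998) 101.

[3] B. K. Chakrabarti and O. Dutta, Ind. J. Phys. A **77** (2003) 549.

[4] J. Inoue and B. K. Chakrabarti, Competition between ferro-retrieval and anti-ferro orders in a Hopfield-like network model for plant intelligence, arXiv:cond-mat/0408209.

[5] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79** (1982) 2554.

[6] D. J. Amit, C. Campbell and K. Y. M. Wong, J. Phys. A **22** (1989) 4687.

[7] K. Y. M. Wong and C. Campbell, J. Phys. A **25** (1992) 2227.

[8] R. Rubin, L. F. Abbott and H. Sompolinsky, Proc. Natl. Acad. Sci. USA **114** (2017) E9366; arXiv:1705.01502.

[9] G. Mongillo, S. Rumpel and Y. Loewenstein, Nature Neurosci. **21** (2018) 1463.

[10] W. F. Podlaski and C. K. Machens, arXiv:2411.17485.

[11] C. M. Newman, Neural Networks **1** (1988) 223.

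[12] J. Komlós and R. Paturi, Neural Networks **1** (1988) 239.

[13] R. Vershynin, *High-Dimensional Probability*, Cambridge Univ. Press (2018).

[14] D. J. Amit, H. Gutfreund and H. Sompolinsky, Phys. Rev. A **35** (1987) 2293.

[15] E. Goles-Chacc, F. Fogelman-Soulié and D. Pellegrin, Discrete Appl. Math. **12** (1985) 261.

[16] W. Hoeffding, J. Amer. Statist. Assoc. **58** (1963) 13.

[17] H. Sompolinsky, Phys. Rev. A **34** (1986) 2571.

[18] S. Liu, S. Mohanty, T. Schramm and E. Yang, arXiv:2210.00158.

[19] M. Rudelson, J. Funct. Anal. **164** (1999) 60.

[20] C. Kaushik, J. Romberg and V. Muthukumar, A general technique for approximating high-dimensional empirical kernel matrices, preprint (2025).

[21] M. Sipser and D. A. Spielman, IEEE Trans. Inform. Theory **42** (1996) 1710.

[22] L. Personnaz, I. Guyon and G. Dreyfus, J. Physique Lett. **46** (1985) L359.

[23] I. Kanter and H. Sompolinsky, Phys. Rev. A **35** (1987) 380.

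[24] S. Oymak and J. A. Tropp, Inf. Inference **7** (2018) 337; arXiv:1511.09433.

[25] M. Rudelson and R. Vershynin, Comm. Pure Appl. Math. **62** (2009) 1707.

[26] T. M. Cover, IEEE Trans. Electron. Comput. **EC-14** (1965) 326.
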